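# The supermajority admission process: a phase transition at 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A club grows by elections between two uniformly random candidates in $[0,1]$. Each member votes for the nearer candidate, and admission requires a fraction $r$ of the votes. Alon, Feldman, Mansour, Oren and Tennenholtz proved convergence under simple majority and conjectured a phase transition at $r=3/4$. We prove their conjecture. Below $3/4$ we find the limit explicitly and prove polynomial convergence. At $3/4$ the limit exists and is random. Above $3/4$ the club polarizes, and we find the exact exponent. We also extend their general convergence theorem to rules driven by several quantiles, and determine the exact convergence rate under simple majority.

## 1. Introduction

### The model

Fix any initial group $X_1,\dots,X_{n_0}\in(0,1)$, with $n_0\ge1$. In each election two independent uniform candidates in $[0,1]$ apply, and every member votes for the nearer one.

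- Under the **$r$-majority rule**, $1/2<r<1$, a candidate who receives at least a fraction $r$ of the votes is admitted. Otherwise nobody is admitted.
- Under **simple majority**, the candidate nearer to the median $m_n$ is admitted. Any fixed convention for the median may be used.

Let $X_n$ be the $n$-th member, and let $T_n$ be the number of elections needed to reach size $n$. Write
$$\mu_n=\frac1n\sum_{i\le n}\delta_{X_i},\qquad N_n(x)=\#\{i\le n:X_i\le x\}.$$
Let $P_n$ be the conditional law of $X_{n+1}$ given $\mathcal F_n=\sigma(X_1,\dots,X_n)$. A number $q$ is a *$p$-quantile* of the group if $\#\{i\le n:X_i<q\}\le pn\le N_n(q)$. We write $\|\cdot\|$ for the uniform distance between distribution functions.

### Previous results

Alon et al. [1] introduced these processes. Their main technical theorem concerns rules driven by a single $p$-quantile $q_n$, with $P_n([0,q_n])=f(q_n)$. It assumes that $f$ is continuous and strictly increasing, and that $c_1|I|^2\le P_n(I)\le c_2|I|$ for all intervals $I$. It concludes that $q_n\to f^{-1}(p)$. They deduce that $m_n\to1/2$ under simple majority, and argue heuristically that the rate is $1/\log n$.

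The $r$-majority rule depends on two interacting quantiles, so their theorem does not cover it. In [1, Section 6] they conjecture that for $r>3/4$ only increasingly extreme candidates join, whereas for $r<3/4$ the opinions converge to a continuous distribution.

Feldheim and Feldheim [2] proved convergence, for general candidate distributions, of a variant with a veto, which is driven by one quantile. They also showed that its limit can be random. Their Problem 2 asks whether the process without a veto converges, and whether it drifts to the extremes.

### New results

Put $s=1-r$. Let $a_n$ be the $(\lfloor sn\rfloor+1)$-th smallest of $X_1,\dots,X_n$, and let $c_n$ be the $(\lfloor sn\rfloor+1)$-th smallest of $1-X_1,\dots,1-X_n$. Define the tent function
$$t_a(x)=2\min(x,\,2a-x)_+ .$$
For $0<a\le1/2$, let $Q_a$ be the probability measure on $[0,1]$ with density $\bigl(t_a(x)+t_a(1-x)\bigr)/(4a^2)$.

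**Theorem A.** Under the $r$-majority rule, for every initial group, the following limits and estimates hold almost surely.

1. **Let $1/2<r<3/4$.** Put
$$\theta=\sqrt{3-4r},\qquad \alpha=\frac1{3-\theta},\qquad \lambda=\min\Big\{\frac12,\ \frac{1-\theta}{1+\theta},\ \frac{\theta(3-\theta)}{1+\theta}\Big\}.$$
Then for every $\varepsilon>0$,
$$|a_n-\alpha|+|c_n-\alpha|+\|\mu_n-Q_\alpha\|=O(n^{-\lambda+\varepsilon}).$$

2. **Let $r=3/4$.** There is a random variable $A\in(0,1/3]$ such that $a_n,c_n\to A$ and $\|\mu_n-Q_A\|\to0$. The law of $A$ has support $[0,1/3]$ and has an atom at $1/3$.

3. **Let $3/4<r<1$.** Then $\mu_n\to\frac12(\delta_0+\delta_1)$ weakly. With $\beta=\frac{4r-3}{8(1-r)}$, there is a random variable $W\in(0,\infty)$ such that
$$a_n\sim c_n\sim Wn^{-\beta},\qquad T_n\sim(1-r)W^{-2}\,n^{1/(4(1-r))}.$$
Only candidates within $(2W+o(1))n^{-\beta}$ of an endpoint can join the group of size $n$.

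This proves the conjecture of [1], and answers Problem 2 of [2] for uniform candidates and all $1/2<r<1$. We do not treat other candidate distributions, and we do not claim that $\lambda$ is optimal.

**Theorem B.** Under simple majority, almost surely $(m_n-\frac12)\log n$ converges to $+1$ or to $-1$.

Both proofs start from an extension of the general theorem of [1]. Let $(X_n)$ be an *arbitrary* random sequence in $[0,1]$, let $p\in(0,1)$, and let $q_n$ be an $\mathcal F_n$-measurable $p$-quantile. For a given realization, call $x_0$ *regular* if it has a neighbourhood $U$ in $[0,1]$ such that:

- **(R1)** $\inf\{P_n(I):q_n\in U\}>0$ for every interval $I\subset U$ of positive length;
- **(R2)** $\sup\{P_n([x_0-\delta,x_0+\delta]):q_n\in U\}\to0$ as $\delta\to0$.

Both conditions are vacuous if $q_n$ never enters $U$.

**Theorem C.** Almost surely the following hold. If $u=\limsup q_n$ is regular, then along some subsequence $q_n\to u$ and $\lim P_n([0,q_n])\le p$. If $l=\liminf q_n$ is regular, then along some subsequence $q_n\to l$ and $\lim P_n([0,q_n])\ge p$.

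For example, suppose that all points are regular and $P_n([0,q_n])=f(q_n)$ with $f$ continuous. Then $f(u)\le p\le f(l)$. So if $f<p$ to the left of some $q^*$ and $f>p$ to its right, then $q_n\to q^*$ almost surely. This contains the theorem of [1], without its monotonicity assumption or its quantitative bounds. More importantly, Theorem C applies to each quantile of a rule that depends on several.

**Conventions.** Constants in pathwise $O(\cdot)$ estimates may be random, but do not depend on $n$. Sums over $k<n$ start at $k=n_0$. Reflection $x\mapsto1-x$ exchanges $a_n$ and $c_n$, so we usually give the argument for only one of them.

## 2. Proof of Theorem C

We show that a quantile cannot keep returning to a region where its drift has the wrong sign. This viewpoint is close to the barriers and separators of [2].

For rational $x$, let $J_x=\{n:q_n>x\}$ and $h_x(n)=|J_x\cap[n_0,n)|$. For an interval $I$ with rational endpoints, put
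$$M_n(x,I)=\sum_{k<n,\ k\in J_x}\bigl(\mathbf 1_{X_{k+1}\in I}-P_k(I)\bigr).$$
By the martingale strong law, almost surely, for all such $x,I$ with $J_x$ infinite,
$$\max_{i\le n}|M_i(x,I)|=o(h_x(n)).\tag{1}$$
Fix a realization satisfying (1) for which $u$ is regular. If $u=0$, the conclusion follows from (R2).

Suppose that $u>0$ and the conclusion fails. Then there is $\varepsilon>0$ such that $P_n([0,q_n])\ge p+2\varepsilon$ for all large $n$ with $q_n>u-\varepsilon$. Choose rationals $0<x<x'<u$ sufficiently close to $u$. By (R2) and (R1), there are $n_1$ and $\eta>0$ such that
$$P_n([0,x])\ge p,\qquad P_n((x,x'])\ge\eta\qquad(n\in J_x,\ n\ge n_1).\tag{2}$$
The set $J_x$ is infinite.

Let $D_n=pn-N_n(x)$, so that $D_n\le0$ for $n\notin J_x$. Given $n\in J_x$ with $n\ge n_1$, take the least $j\ge n_1$ such that $j,\dots,n$ all lie in $J_x$. Then $D_j\le\max(D_{n_1},1)$. By (1) and (2),
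$$D_n\le D_j+2\max_{i\le n}|M_i(x,[0,x])|\le o(h_x(n)),$$
$$N_n(x')-N_n(x)\ge(\eta-o(1))\,h_x(n).$$
Hence $N_n(x')>pn$, and therefore $q_n\le x'$, for all large $n\in J_x$. This contradicts $u>x'$.

The statement about $l$ follows by applying this result to $1-X_n$ and its $(1-p)$-quantile $1-q_n$. ∎

## 3. The transition law and a balance equation

Since $s<1/2$, we have $a_n+c_n\le1$. Ignoring null events, the right candidate is admitted exactly when the midpoint of the two candidates is below $a_n$. The left candidate is admitted exactly when the midpoint is above $1-c_n$.

Let $\Delta=\{(a,c):a,c\ge0,\ a+c\le1\}$. Integrating over the losing candidate gives $P_n=P_{a_n,c_n}$, where for $(a,c)\in\Delta\setminus\{(0,0)\}$ the law $P_{a,c}$ has density
$$\frac{t_a(x)+t_c(1-x)}{Z(a,c)},\qquad Z(a,c)=z(a)+z(c),\qquad z(a)=2a^2-(2a-1)_+^2 .$$
Here $Z$ is the probability that an election succeeds. We have $z'(a)=4\min(a,1-a)$, $a^2+c^2\le Z\le1$, and $Q_a=P_{a,a}$. Away from the origin, $P_{a,c}$ is locally Lipschitz in $(a,c)$ in total variation. For $0\le x\le1-c$,
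$$Z(a,c)\,P_{a,c}([0,x])=x^2-2(x-a)_+^2+(x-2a)_+^2+(x+2c-1)_+^2-(2c-1)_+^2.\tag{3}$$
Simple majority has the same description, with $s=1/2$, $a_n=m_n$ and $c_n=1-m_n$.

Put $\Lambda_n(x)=\sum_{k<n}P_k([0,x])$.

**Lemma 1.** Under either rule, almost surely, for every $\gamma>1/2$ we have $\sup_x|N_n(x)-\Lambda_n(x)|=O(n^\gamma)$. Consequently
$$\Lambda_n(a_n)=sn+O(n^\gamma).\tag{4}$$

*Proof.* We have $t_a\le2a$ and $xt_a(x)\le2a^2$. So the density of $P_{a,c}$ at $x$ is at most $2/\min(a,c)$, and also at most $2/\min(x,1-x)$.

Let $d_n=\min_{i\le n}\min(X_i,1-X_i)$. Then $a_k,c_k\ge d_n$ for $k\le n$, and
$$\mathbb P(d_{n+1}<d_n/n^2\mid\mathcal F_n)\le4/n^2.$$
By Borel–Cantelli, $\log(1/d_n)=O(n\log n)$.

Consider the grid consisting of $0$, $1$, the points $\frac12e^{-j/n}$ for $0\le j\le n^3$, and their reflections. For large $n$, each cell has $P_k$-mass at most $2/n$ for every $k<n$. This follows from the first density bound for the two end cells, and from the second for all other cells.

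Azuma's inequality and Borel–Cantelli give $|N_n-\Lambda_n|=O(n^\gamma)$ simultaneously at the $O(n^3)$ grid points. Monotonicity extends this to all $x$.

Finally, each admitted opinion almost surely differs from all earlier ones, so $N_n(a_n)=sn+O(1)$. This gives (4). ∎

In Sections 4–7 we consider the $r$-majority rule and use the notation
$$b_n=\min(a_n,c_n),\qquad w_n=\frac1{Z(a_n,c_n)},\qquad \tau_n=1+\sum_{k<n}w_k,\qquad v_n=\frac{\tau_n}n.$$
Thus $w_n$ is the expected wait for the next admission, and $v_n$ is essentially its running average. Since $b_n\le1/2$,
$$w_n\le\frac1{4b_n^2},\qquad v_{n+1}=\frac{nv_n+w_n}{n+1}.\tag{5}$$

## 4. Constraints on the limit points

On $\Delta$, define
$$H(a,c)=a^2+(a+2c-1)_+^2-(2c-1)_+^2-s\,Z(a,c).$$
By (3), $H(a,c)=Z(a,c)\bigl(P_{a,c}([0,a])-s\bigr)$ away from the origin.

**Lemma 2.** On $\Delta$:

1. $H$ is strictly increasing in $a$.
2. If $a>c$, then $H(a,c)>H(c,a)$.
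3. If $c_1\le c\le c_2$, then $H(a,c)\le\max\{H(a,c_1),H(a,c_2)\}$.
4. $H(a,a)=(3a-1)_+^2-(4s-1)a^2$.

*Proof.* For part 1, $\partial_aH\ge(2-4s)a$.

For part 2, put $g=1-a-c$ and $\psi(x)=x^2-(x-g)_+^2$. Since $c<1/2$,
$$H(a,c)-H(c,a)=\psi(a)-\psi(c)+(2a-1)_+^2 .$$
If $g>0$, then $\psi$ is strictly increasing on $[0,\infty)$. If $g=0$, then $\psi$ vanishes there and $a>1/2$. In both cases the difference is positive.

For part 3,
$$\tfrac14\partial_cH=(a+2c-1)_+-(2c-1)_+-s\min(c,1-c).$$
This is nonpositive for $c\le(1-a)/2$ and increasing afterwards. Its only possible sign change is therefore from negative to positive.

Part 4 follows by substitution, as $a\le1/2$ on the diagonal. ∎

Now let
$$u=\limsup\max(a_n,c_n),\qquad l=\liminf\min(a_n,c_n),$$
so that $u+l\le1$. Every $x_0\in(0,1]$ is regular for the $s$-quantile $a_n$. Indeed, if $a$ and $x$ lie in $(0.8x_0,1.2x_0)\cap[0,1]$, the density of $P_{a,c}$ at $x$ lies between $0.8x_0$ and $4/(0.8x_0)^2$.

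Apply Theorem C to whichever of $a_n,c_n$ attains the extreme limit, and pass to a subsequence on which the other converges. We obtain, almost surely,
$$u>0\ \Longrightarrow\ H(u,c)\le0\ \text{ for some }c\in[l,u]\text{ with }u+c\le1,\tag{6}$$
$$l>0\ \Longrightarrow\ H(l,c')\ge0\ \text{ for some }c'\in[l,u].\tag{7}$$

Suppose that $s\le1/4$ and $u>0$. Lemma 2 and (6) give
$$0\le H(c,c)\le H(u,c)\le0.$$
Hence $c=u$ and $H(u,u)=0$. By Lemma 2(4), we conclude that
$$u=0\quad\text{if }s<\tfrac14,\qquad\qquad u\le\tfrac13\quad\text{if }s=\tfrac14.\tag{8}$$

## 5. The case $1/2<r<3/4$

Here $s>1/4$ and $4s-1=\theta^2$.

**Step 1: $l>0$.** We first note that
$$P_{a,c}([0,x])\le x^2/Z(a,c)+16x.$$
This is trivial for $x>1/2$, so let $x\le1/2$. The left tent contributes at most $x^2/Z$. If $c\le1/4$, the right tent vanishes on $[0,x]$. If $c>1/4$, then $Z\ge1/8$ and $t_c\le2$, so the right tent contributes at most $16x$.

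By (4) and its reflection,
$$s-o(1)\le b_n^2v_n+16b_n.$$
Let $\varepsilon=(s-\frac14)/17$. For large $n$, either $b_n\ge\varepsilon$ or $b_n^2v_n\ge1/4$. By (5), $w_n\le\max\{v_n,1/(4\varepsilon^2)\}$, and this maximum is therefore eventually nonincreasing. Thus $v_n$ is bounded, and the same dichotomy bounds $b_n$ away from zero.

**Step 2: $l=u=\alpha$.** By Lemma 2(4), $H(x,x)$ has the sign of $x-\alpha$ for $0<x\le1/2$. Suppose that $l<u$, and take $c$ from (6). At least one of $l<c$ and $c<u$ holds.

By parts 1 and 2 of Lemma 2,
$$H(l,u)\le H(c,u)\le H(u,c)\le0,$$
and one of the first two inequalities is strict. So $H(l,u)<0$.

Also $H(c,c)\le H(u,c)\le0$. Hence $c\le\alpha$, with strict inequality if $c<u$. In either case $l<\alpha$, so $H(l,l)<0$.

By Lemma 2(3), $H(l,\cdot)$ is negative on all of $[l,u]$, contradicting (7). Thus $l=u$. Now (6) and (7) give $H(u,u)=0$, so $u=\alpha$.

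**Step 3: the rate.** We have $\alpha\in(1/3,1/2)$ and $3\alpha-1=\theta\alpha$. Expanding (3) at $x=a=c=\alpha$ gives
$$P_{a,c}([0,x])-s=\frac{1+\theta}{2\alpha}\Big[(x-\alpha)-\kappa_1(a-\alpha)-\kappa_2(c-\alpha)\Big]+o\bigl(|x-\alpha|+|a-\alpha|+|c-\alpha|\bigr),$$
where
$$\kappa_1=\frac{1+\theta^2}{2(1+\theta)},\qquad \kappa_2=\frac{1+\theta^2-4\theta}{2(1+\theta)}.$$
Put
$$\kappa=\kappa_1+|\kappa_2|=\frac{\max\{(1-\theta)^2,\,2\theta\}}{1+\theta}<1,$$
so that $\lambda=1-\max(\kappa,\frac12)$.

Let $\epsilon_n=\max(|a_n-\alpha|,|c_n-\alpha|)$, which tends to $0$. Fix $\gamma\in(1-\lambda,1)$ and $\kappa'\in(\kappa,\gamma)$. Insert the expansion into (4) and its reflection. For some random $C$ we obtain
$$n\epsilon_n\le\kappa'\sum_{k<n}\epsilon_k+Cn^\gamma\qquad(n\ge n_0).$$
Since $\sum_{k<n}k^{\gamma-1}\le n^\gamma/\gamma$, induction gives $\epsilon_n\le C(1-\kappa'/\gamma)^{-1}n^{\gamma-1}$.

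Finally, $\|P_k-Q_\alpha\|=O(\epsilon_k)$, so Lemma 1 gives $\|\mu_n-Q_\alpha\|=O(n^{\gamma-1})$. This proves Theorem A(1). ∎

## 6. The case $r=3/4$

### Convergence to a positive limit

Fix $y\in(0,1/3)$. By (8), $y+2c_k<1$ for large $k$. Hence $\Lambda_n(x)\le x^2\tau_n+O(1)$ uniformly in $x\le y$. By (4) and its reflection, either $b_n>y$ or $b_n^2v_n\ge\frac14-O(n^{-1/3})$.

Put $V_n=\max\{v_n,1/(4y^2)\}$. For some $C$ and all large $n$, (5) now gives
$$w_n\le\frac1{4b_n^2}\le(1+Cn^{-1/3})V_n,\qquad V_{n+1}\le(1+Cn^{-4/3})V_n.\tag{9}$$
Since $\sum n^{-4/3}<\infty$, the sequence $V_n$ has a finite limit.

By (8), $\liminf w_n\ge9/4$, so $\liminf v_n\ge9/4$. Letting $y\uparrow1/3$, we deduce that $v_n$ has a finite limit $v\ge9/4$. Define
$$A=\frac1{2\sqrt v}\in(0,\tfrac13].$$
By (9), $\liminf b_n\ge A$ and $\limsup w_n\le v$.

The averages of $w_n$ tend to $v$, so $w_n\to v$ along a set of indices of density one. Along this set $2a_n^2+2c_n^2\to4A^2$. Together with $\liminf b_n\ge A$, this gives $(a_n,c_n)\to(A,A)$ along the same set.

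Lemma 1 now yields $\|\mu_n-Q_A\|\to0$. We have $Q_A([0,A])=1/4$, and $Q_A$ has positive density near $A$. Hence $a_n\to A$ along the full sequence, and likewise $c_n\to A$.

### The law of $A$

It suffices to prove that
$$\mathbb P(y\le A\le y+\delta)>0\qquad\text{whenever }0<y\le\tfrac13,\quad 0<\delta\le y/12.\tag{10}$$
The choice $y=1/3$ gives the atom. Let $J=(y+\delta/3,\ y+2\delta/3)$.

**Reaching a good configuration.** Call a group *$x$-central* if $b_n\ge x$. Adding members in $[x,1-x]$ preserves this property. From an $x$-central group, each subinterval of $(0,2x)$ or of its reflection receives the next member with positive probability.

Suppose that $x<x'<2x$ and $x'\le1/3$. Admitting sufficiently many members in $(x',\min(2x,\frac12))$ turns an $x$-central group into an $x'$-central one. After finitely many such stages, the group is $y$-central with positive probability. From then on, members can be admitted alternately in $J$ and $1-J$.

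So for every sufficiently large $n_1$, the following event $G\in\mathcal F_{n_1}$ has positive probability: each of $J$ and $1-J$ contains at least $2n_1/5$ members, and at most $n_1/10$ members lie elsewhere.

**Drift estimates.** Let $x,a,c\in[y,y+\delta]$. The density of $P_{a,c}$ on this interval is at least $y$, and $Z\ge4y^2$. By (3),
$$K:=Z\cdot\bigl(P_{a,c}([0,x])-\tfrac14\bigr)=x^2-2(x-a)_+^2+(x+2c-1)_+^2-\tfrac12(a^2+c^2).$$
If $a,c\le x$, then
$$K\ge\tfrac12(x-a)(5a-3x)\ge0.\tag{11}$$
If $a,c\ge x$, then $K\le\frac12(x^2-c^2)+(x+2c-1)_+^2$. This bound is nonincreasing in $c$, because $4(x+2c-1)_+\le12\delta\le c$. Thus in this case
$$K\le(3x-1)_+^2\le9(x-y)^2.\tag{12}$$

**Staying in the interval.** For $j\ge0$, put
$$\eta_j=\tfrac\delta3(j+1)^{-1/4},\qquad x_j^-=y+\eta_j,\qquad x_j^+=y+\delta-\eta_j,$$
$$R_j=y\sum_{i=0}^{j-1}(\eta_i-\eta_j)-\frac9{4y^2}\sum_{i=0}^{j-1}\eta_i^2-j^{2/3}.$$
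The first sum is asymptotic to $\delta j^{3/4}/9$, and the second is $O(j^{1/2})$. So $R_j\to\infty$. Take $n_1$ large enough that $R_j>-n_1/20$ for all $j$.

Let $G'$ be the event that
$$\Big|\sum_{i=0}^{j-1}\bigl(\mathbf 1_{X_{n_1+i+1}\in I}-P_{n_1+i}(I)\bigr)\Big|\le j^{2/3}+\frac{n_1}{10}$$
for all $j\ge1$, with $I$ equal to $[0,x_j^-]$, $[0,x_j^+]$, or one of their reflections. By Azuma's inequality and a union bound, $\mathbb P(G'\mid\mathcal F_{n_1})\ge1/2$ when $n_1$ is large.

We claim that on $G\cap G'$, both $a_{n_1+j}$ and $c_{n_1+j}$ lie in $(x_j^-,x_j^+]$ for every $j\ge0$. Assume this for all $i<j$. Apply (11) at $x_i^+$ and (12) at $x_i^-$, and use the lower bound on the density. This gives
$$P_{n_1+i}([0,x_j^+])-\tfrac14\ge y(\eta_i-\eta_j),$$
$$P_{n_1+i}([0,x_j^-])-\tfrac14\le\frac{9\eta_i^2}{4y^2}-y(\eta_i-\eta_j).$$
On $G$ we have $N_{n_1}(x_j^+)\ge2n_1/5$ and $N_{n_1}(x_j^-)\le n_1/10$. Summing over $i$, we obtain
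$$\pm\Big(N_{n_1+j}(x_j^\pm)-\frac{n_1+j}4\Big)\ge\frac{3n_1}{20}-\frac{n_1}{10}+R_j>0.$$
Thus $a_{n_1+j}\in(x_j^-,x_j^+]$, and the same argument applies to $c_{n_1+j}$. This proves the claim, hence (10) and Theorem A(2). ∎

## 7. The case $3/4<r<1$

By (8), $a_n,c_n\to0$, so $w_n\to\infty$ and $v_n\to\infty$. For large $k$ the right tent vanishes on $[0,1/2]$. By (3), uniformly in $x\in[0,1/2]$,
$$x^2\tau_n-2\sum_{k<n}w_k(x-a_k)_+^2-O(1)\ \le\ \Lambda_n(x)\ \le\ x^2\tau_n+O(1).\tag{13}$$
Put $\rho_n=\sqrt{s/v_n}$, so that $\rho_n^2\tau_n=sn$. Combine the upper bound in (13) with (4) for $\gamma=2/3$, and then use (5). For some random $C$,
$$b_k\ge\rho_k(1-Ck^{-1/3}),\qquad w_k\le Cv_k\qquad(k\ge n_0).\tag{14}$$

To obtain a matching upper bound on $a_n$, call $n$ a *record* if $v_n=\max_{k\le n}v_k$. There are infinitely many records. Let $n$ be a large one, and put $x=\rho_n(1+n^{-1/4})$.

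For $k<n$ we have $\rho_k\ge\rho_n$, so (14) gives $a_k\ge\rho_n(1-Ck^{-1/3})$. Therefore
$$\sum_{k<n}w_k(x-a_k)_+^2\le Cv_n\rho_n^2\sum_{k<n}\bigl(n^{-1/4}+Ck^{-1/3}\bigr)^2=O(n^{1/2}).$$
By (13) and Lemma 1,
$$N_n(x)\ge sn+2sn^{3/4}-O(n^{2/3})>sn.$$
Hence $a_n\le x$, and likewise $c_n\le x$. At every large record we thus have
$$a_n,\,c_n=\rho_n\bigl(1+O(n^{-1/4})\bigr),\qquad w_n=\frac{v_n}{4s}\bigl(1+O(n^{-1/4})\bigr).\tag{15}$$

Since $4s<1$, this gives $w_n>v_n$, so $n+1$ is also a record. Consequently (15) holds for all large $n$. By (5),
$$\frac{v_{n+1}}{v_n}=1+\frac{2\beta}n+O(n^{-5/4}),\qquad 2\beta=\frac1{4s}-1.$$
Thus $v_nn^{-2\beta}$ has a finite positive limit, and $a_n\sim c_n\sim\rho_n\sim Wn^{-\beta}$ for some $W\in(0,\infty)$.

The two tents of $P_n$ are supported on $[0,2a_n]$ and $[1-2c_n,1]$, and their masses tend to $1/2$. By Lemma 1, $\mu_n\to\frac12(\delta_0+\delta_1)$ weakly.

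Given the whole sequence $(X_n)$, the waiting times $T_{k+1}-T_k$ are independent and geometric, with means $w_k$ and variances at most $w_k^2$. Since $w_k/\tau_k=O(1/k)$, Kolmogorov's strong law gives
$$T_n\sim\tau_n=\frac{sn}{\rho_n^2}\sim sW^{-2}n^{1/(4s)}.$$
This proves Theorem A(3). ∎

Almost sure growth laws of a similar kind are known for rank-based hiring rules; see [4].

## 8. Proof of Theorem B

Put $e_n=m_n-\frac12$ and $\varphi(y)=y|y|$. By Section 3, the density of $P_n$ at $x$ lies between $2\min(x,1-x)$ and $2$. It equals $2-4|x-m_n|$ when $x,m_n\in[\frac13,\frac23]$. Also,
$$P_n([0,m_n])=\tfrac12+2\varphi(e_n).$$
Theorem C therefore gives $e_n\to0$ almost surely.

**Step 1: a dichotomy.** For $n>n_0$, let $y_n$ be the unique zero of the strictly increasing function
$$\Psi_n(y)=\sum_{k<n}\Big(P_k([0,\tfrac12+y])-\tfrac12\Big),\qquad |y|\le\tfrac12.$$
Since $e_n\to0$, we have $y_n\to0$, and $\Psi_n'=(2+o(1))n$ uniformly on any sequence of intervals shrinking to $0$. By (4), $e_n-y_n=O(n^{-0.45})$. Hence
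$$\Psi_{n+1}(y_n)=P_n([0,\tfrac12+y_n])-\tfrac12=2\varphi(y_n)+O(n^{-0.45}).$$
The mean value theorem gives
$$y_{n+1}-y_n=-(1+o(1))\frac{\varphi(y_n)}n+O(n^{-1.45}).\tag{16}$$

Suppose that $|y_n|\ge n^{-0.4}$ infinitely often. At such times, (16) gives $y_{n+1}/y_n=1+o(1/n)$. So for large $n$ the inequality persists from $n$ to $n+1$. It follows that the sign of $y_n$ is eventually constant and that $|y_n|=n^{-o(1)}$.

The last term in (16) is then $o(y_n^2/n)$, so
$$\frac1{|y_{n+1}|}-\frac1{|y_n|}=\frac{1+o(1)}n.$$
Thus $y_n\log n$, and with it $e_n\log n$, tends to $+1$ or $-1$.

It remains to show that the event $E=\{|e_n|\le2n^{-0.4}\text{ for all large }n\}$ has probability zero.

**Step 2: excluding $E$.** We show that on $E$ the future noise would have to cancel the present displacement too accurately. This idea is familiar from proofs of nonconvergence to unstable points in urn models [5].

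Let $I_n=[\frac12-2n^{-0.4},\frac12+2n^{-0.4}]$. For each interval $I\subset I_n$ we have $\sum_{k<n}P_k(I)\le8n^{0.6}$. Freedman's inequality [3] states that a martingale started at $0$, with increments bounded by $1$ and total conditional variance at most $\sigma^2$, satisfies
$$\mathbb P(|M|\ge t)\le2\exp\bigl(-t^2/(2\sigma^2+2t)\bigr).$$
Apply this with $t=n^{1/3}$ to the intervals with endpoints on a grid in $I_n$ of mesh at most $1/n$. Borel–Cantelli and monotonicity give, uniformly over intervals $I\subset I_n$,
$$n\mu_n(I)=\sum_{k<n}P_k(I)+O(n^{1/3}).$$

On $E$, the density of $\sum_{k<n}P_k$ on $I_n$ is $2n+O(n^{0.6})$. Since $N_n(m_n)=n/2+O(1)$, on $E$ we get
$$U_n:=\frac{N_n(1/2)}n-\frac12=-2e_n+O(n^{-2/3}),$$
$$\pi_n:=P_n([0,\tfrac12])=\tfrac12-2e_n+O(n^{-0.8}).$$
Let $\xi_{n+1}=\mathbf 1_{X_{n+1}\le1/2}-\pi_n$. On $E$,
$$U_{n+1}-U_n=\frac{\xi_{n+1}+\pi_n-\frac12-U_n}{n+1}=\frac{\xi_{n+1}}{n+1}+O(n^{-5/3}).$$
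Define, on the whole probability space,
$$Y_n=U_n+\sum_{k>n}\frac{\xi_k}k.$$
The series converges almost surely and in $L^2$. On $E$ we have $U_n\to0$, so summing the recursion gives $Y_n=O(n^{-2/3})$. Thus $E$ is contained, up to a null set, in the union of the events
$$E_j=\{|Y_n|\le n^{-0.6}\text{ for all }n\ge j\}.$$

We always have $\pi_n\in[\frac14,\frac34]$, because both candidates fall in a given half of $[0,1]$ with probability $1/4$. Orthogonality of martingale increments and Azuma's inequality give
$$\mathbb E[Y_n^2\mid\mathcal F_n]\ge U_n^2+\frac3{16(n+1)},\qquad \mathbb E[Y_n^4\mid\mathcal F_n]\le8U_n^4+\frac{C_0}{n^2},$$
with an absolute constant $C_0$. By the Paley–Zygmund inequality, there is an absolute $c_0>0$ such that
$$\mathbb P(|Y_n|>n^{-0.6}\mid\mathcal F_n)\ge c_0$$
for all large $n$. Hence $\mathbb P(E_j\mid\mathcal F_n)\le1-c_0$ for all large $n$. Lévy's zero–one law gives $\mathbb P(E_j)=0$ for every $j$, so $\mathbb P(E)=0$. ∎
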